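\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[A height obstruction to strong approximation]
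{A height obstruction to strong approximation for varieties with constant global sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a number field. We construct a smooth, rational, simply connected variety $X$ over $k$ with constant global sections and $\Br(X)=\Br(k)$, which satisfies strong approximation off each single place but not off $\emptyset$. The closure of $X(k)$ in $X(\A_k)$ is exactly the set on which a sum of canonical local heights is non-negative.
\end{abstract}

\maketitle

\section{Introduction}

A regular function on a variety over a number field takes only finitely many values on the rational points of a compact adelic set. For this reason, strong approximation for an affine variety requires omitting a place. When all regular functions are constant, this reason disappears, and one is led to the following question.

\begin{question}\label{q}
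Let $X$ be a smooth variety over a number field $k$ with $H^0(X,\cO_X)=k$. Suppose that $X$ satisfies strong approximation with Brauer--Manin obstruction off $\{v\}$ for every place $v$. Is $X(k)$ dense in $X(\A_k)^{\Br(X)}$?
\end{question}

The formulation is ours, but special cases have been the subject of several recent papers. The answer is clearly positive for proper varieties. For smooth toric varieties with constant global sections, the hypothesis was proved by Wei \cite{Wei} and the conclusion by Santens \cite{Santens}. For open subsets of such toric varieties with complement of codimension at least $2$, the conclusion was obtained by Chen \cite{Chen} in certain proper cases and by Wei, Xu and Zhu \cite{WXZ} in general. Wang \cite{Wang} extended this to free quotients of big open subsets of linear representations on which a central cocharacter acts with positive weights. In this paper, we show that the answer is negative in general, even for rational, simply connected varieties with trivial Brauer group.

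The question is also related to the known obstructions at infinity for integral points. Those of Derenthal and Wei \cite{DW}, Jahnel and Schindler \cite{JS} and Wilsch \cite{Wilsch}, as well as Runge's method in the form given by Levin \cite{Levin}, all use non-constant regular functions. The obstruction found here uses none. Our main result says that it is the only obstruction on the variety that we construct.

\begin{thm}\label{main}
Over any number field $k$, there is a smooth, quasi-projective, $k$-rational variety $X$ of dimension $6$ with a continuous surjective function $G:X(\A_k)\to\RR$ such that the following properties hold.

(1) The variety $X_{\bar k}$ is simply connected, $H^0(X,\cO_X)=k$ and $\Br(X)=\Br(k)$.

(2) The closure of $X(k)$ in $X(\A_k)$ is $\{\xi\in X(\A_k):\ G(\xi)\geq 0\}$.

(3) The variety $X$ satisfies strong approximation off $\{v\}$ for every place $v$ of $k$.
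\end{thm}

In one more dimension, even Zariski density fails on compact adelic sets, just as it does in the presence of a non-constant function.

\begin{cor}\label{runge}
Over any number field $k$, there is a smooth, quasi-projective, $k$-rational variety $X'$ of dimension $7$ which has the properties (1) and (3), and such that $X'(k)\cap\Omega$ is not Zariski dense for any compact subset $\Omega$ of $X'(\A_k)$. In particular, $X'(k)$ is nowhere dense in $X'(\A_k)$.
\end{cor}

The variety $X$ is a $\Gm^2$-torsor over the square of a rational surface with an automorphism of positive entropy. The real plane spanned by its type contains a nef class, but no non-zero effective class. Rational subspaces which meet a cone only in irrational points occur in the work of Scheiderer \cite{Scheiderer} on sums of squares, and the use of irrational nef classes in counterexamples goes back to Cutkosky \cite{Cutkosky}. The function $G$ is built from the canonical heights of Silverman \cite{Silverman}, Call and Silverman \cite{CS} and Kawaguchi \cite{Kawaguchi}. To produce rational points, we absorb the archimedean conditions by an action with positive weights, as in \cite{WXZ} and \cite[\S 2]{Wang}. We need an effective form of this technique, since we apply it after iterating the automorphism $n$ times. The iteration shrinks a neighbourhood only by a factor $\exp(-O(n))$, while it makes the logarithmic height grow exponentially in $n$. We make no claim about log Fano varieties, and we do not know the smallest dimension of a counterexample.

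We use the following notation. For a place $v$ of $k$, the absolute value $|\cdot|_v$ extends one of the usual absolute values of $\QQ$, and $d_v$ is the local degree of $k$ over $\QQ$. For a finite set $\Sigma$ of places containing the archimedean ones, $O_\Sigma$ is the ring of $\Sigma$-integers and $k_\Sigma=\prod_{v\in\Sigma}k_v$. Strong approximation off $\{v\}$ means that $X(k)$ is dense in the projection of $X(\A_k)$ away from $v$. With Brauer--Manin obstruction, one projects $X(\A_k)^{\Br(X)}$ instead. Let $T$ be a split torus with character group $\Lambda$. For $t\in T(k_v)$, we write $\log|t|_v$ for the linear form on $\Lambda\otimes\RR$ which sends $w\in\Lambda$ to $\log|w(t)|_v$. A $T$-torsor over a variety $Y$ is Zariski locally trivial and is determined by its type $\tau:\Lambda\to\Pic(Y)$. We normalize $\tau$ so that the regular functions of weight $w$ on the torsor are the sections of $\tau(w)$.

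\section{Some results for torsors over a rational surface}

In this section, we construct $X$ and $G$ and prove that $G\geq0$ on $X(k)$. Put $\lambda=(3+\sqrt5)/2$. We use the birational map of Hietarinta and Viallet \cite{HV}
$$ f(x,y)=(y,\ -x+y+y^{-2}). $$

\begin{prop}[Takenawa]\label{tak}
The map $f$ extends to an automorphism of a surface $V$ over $k$, obtained from $\PP^1\times\PP^1$ by $14$ successive blow-ups at $k$-points lying over $(\infty,0)$, $(0,\infty)$ and $(\infty,\infty)$. Both $\lambda$ and $\lambda^{-1}$ are eigenvalues of $f^*$ on $\Pic(V)$.
\end{prop}

\begin{proof}
Over $\CC$, the first assertion is \cite[Theorem 1]{Tak} with parameter $a=1$. The centres listed in \cite[\S 2]{Tak} have rational coordinates, so it holds over $\QQ$. By the table in \cite[\S 3.1]{Tak}, the map $f_*$ sends the independent classes $\alpha_1,\alpha_2,\alpha_3$ of \cite[\S 3.2]{Tak} to $-\alpha_2$, $2\alpha_2+\alpha_3$, $\alpha_1+2\alpha_2$. Its characteristic polynomial on their span is $(t+1)(t^2-3t+1)$.
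\end{proof}

Let $H_0$ and $H_1$ be the classes of the fibres of $x,y:V\to\PP^1$. Let $C_1,\dots,C_r$, with $r=14$, be the irreducible exceptional curves. Then $H_0,H_1,C_1,\dots,C_r$ is a basis of $\Pic(V)$. We fix an ample class $A$ and a norm on $\Pic(V)\otimes\RR$.

\begin{lem}\label{lattice}
There are non-zero nef classes $\theta_+,\theta_-\in\Pic(V)\otimes\RR$ with $f^*\theta_\pm=\lambda^{\pm1}\theta_\pm$ such that the following properties hold.

(1) The classes $\lambda^{-n}(f^*)^nA$ tend to $\theta_+$ as $n\to\infty$.

(2) The group $\Lambda=\Pic(V)\cap(\RR\theta_++\RR\theta_-)$ has rank $2$. If $0\neq w\in\Lambda$, then $w$ and $f^*w-w$ are not both effective.

(3) The matrix
$$ M=\begin{pmatrix}\theta_+\cdot H_1&\theta_+\cdot H_0\\ \theta_-\cdot H_1&\theta_-\cdot H_0\end{pmatrix} $$
is invertible and has positive entries.
\end{lem}

\begin{proof}
Choose conjugate eigenvectors $\theta_\pm$ over $\QQ(\sqrt5)$. They span a plane defined over $\QQ$. Neither is proportional to a rational class, because $\lambda$ is irrational. Since $f^*$ is an isometry, we have $\theta_\pm^2=0$. By the Hodge index theorem, $\theta_+\cdot\theta_-\neq0$ and the orthogonal complement of the plane is negative definite. The powers of $f^*$ are therefore bounded on this complement. Since $A^2>0$, we can rescale $\theta_\pm$ so that $A-\theta_+-\theta_-$ lies in the complement. Then $\lambda^{-n}(f^*)^{\pm n}A\to\theta_\pm$. This proves (1), and shows that $\theta_\pm$ are nef with $\theta_+\cdot\theta_->0$.

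(2) Write $w=\alpha\theta_++\beta\theta_-$. Then $\beta\neq0$, and the numbers
$$ w\cdot\theta_+=\beta\,\theta_-\cdot\theta_+ \qquad\text{and}\qquad (f^*w-w)\cdot\theta_+=(\lambda^{-1}-1)\beta\,\theta_-\cdot\theta_+ $$
have opposite signs. A class which is negative on $\theta_+$ is not effective.

(3) The nef classes $\theta_\pm$ and $H_0$ are not proportional, so $\theta_\pm\cdot H_0>0$ by the Hodge index theorem. Since $x\circ f=y$, we have $H_1=f^*H_0$. Hence $\theta_\pm\cdot H_1=\lambda^{\mp1}\theta_\pm\cdot H_0$, and (3) follows.
\end{proof}

\begin{definition}\label{def}
Let $T$ be the split torus with character group $\Lambda$, and let $\varphi$ be the automorphism of $T$ with $w\circ\varphi=f^*w$ for $w\in\Lambda$. Let $P\to V$ be the $T$-torsor whose type is the inclusion of $\Lambda$. We define $X\to V\times V$ to be the $T$-torsor of type
$$ w\longmapsto (w,\ f^*w-w). $$
\end{definition}

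The variety $X$ is smooth, quasi-projective and $k$-rational of dimension $6$. It is the push-out of $P\times P$ along the homomorphism
\begin{equation}\label{push}
T\times T\longrightarrow T,\qquad (t_1,t_2)\longmapsto t_1\,\varphi(t_2)\,t_2^{-1}.
\end{equation}
The natural map $\mu:P\times P\to X$ is a torsor under the kernel of (\ref{push}), which is isomorphic to $T$. The torsor $f^*P$ has the same type as the push-out of $P$ along $\varphi$. Hence $f$ lifts to an automorphism $F$ of $P$ with $F(tp)=\varphi(t)F(p)$.

\begin{lem}\label{geom}
Let $Y$ be $V\times V$ or $V\times V\times\PP^1$. Let $Z\to Y$ be a $T$-torsor whose type $\tau$ has the components $w$ and $f^*w-w$ on the first two factors. Then $Z_{\bar k}$ is simply connected, $H^0(Z,\cO_Z)=k$ and $\Br(Z)=\Br(k)$.
\end{lem}

\begin{proof}
We have $H^0(Z,\cO_Z)=\bigoplus_{w\in\Lambda}H^0(Y,\tau(w))=k$ by Lemma \ref{lattice} (2) and the K\"unneth formula.

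Fix an embedding $\bar k\subset\CC$. The manifold $Y(\CC)$ is simply connected, its cohomology is torsion-free and concentrated in even degrees, and $H^2(Y(\CC),\ZZ)=\Pic(Y)$. Since $\Lambda$ is a direct summand of $\Pic(V)$, the map $\tau$ is split injective. Its dual $\pi_2(Y(\CC))\to\pi_1(T(\CC))$ is then surjective, so $Z(\CC)$ is simply connected. The Leray spectral sequence gives
$$ H^2(Z(\CC),\ZZ)=\Pic(Y)/\tau(\Lambda)=\Pic(Z_{\bar k}), $$
and it embeds $H^3(Z(\CC),\ZZ)$ in the cokernel of
$$ {\textstyle\bigwedge^2}\Lambda\longrightarrow\Pic(Y)\otimes\Lambda,\qquad w\wedge w'\longmapsto\tau(w)\otimes w'-\tau(w')\otimes w. $$
This cokernel is torsion-free, so $\Br(Z_{\bar k})=0$ by the Kummer sequence. The group $\Pic(Z_{\bar k})$ is torsion-free with trivial Galois action, so $H^1(k,\Pic(Z_{\bar k}))=0$. As $Z(k)\neq\emptyset$, the Hochschild--Serre spectral sequence gives $\Br(Z)=\Br(k)$.
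\end{proof}

We next introduce coordinates on $P$. Let $\cT\to V$ be the universal torsor, under the torus $\Gm^2\times\Gm^r$ corresponding to our basis of $\Pic(V)$. The quotient map $\pi:\cT\to P$ is a torsor under a split torus. The homogeneous coordinates of $\PP^1\times\PP^1$ give functions $u=(a_0,b_0,a_1,b_1)$ on $\cT$, with $x=a_0/b_0$ and $y=a_1/b_1$. The canonical section $\sigma_j$ of $\cO(C_j)$ gives a function $e_j$, and we put $e=(e_1,\dots,e_r)$. Let $U\subset(\mathbb A^2\setminus0)^2$ be the complement of the fibres over the three points of Proposition \ref{tak}. It contains every point of $\mathbb A^4$ with at most one zero coordinate. We have an isomorphism
\begin{equation}\label{coord}
(u,e):\ \cT\setminus\{e_1\cdots e_r=0\}\ \xrightarrow{\ \sim\ }\ U\times\Gm^r,
\end{equation}
under which $\Gm^2$ scales the two pairs $(a_i,b_i)$ and $\Gm^r$ scales $e$. We put $\|u\|_{i,v}=\max(|a_i|_v,|b_i|_v)$ for $i=0,1$.

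The coefficients of $H_0$ and $H_1$ in a class $\theta$ are $\theta\cdot H_1$ and $\theta\cdot H_0$. Thus Lemma \ref{lattice} (3) shows that the composite
$$ \iota:\Gm^2\subset\Gm^2\times\Gm^r\longrightarrow T $$
is an isogeny.

Fix a finite set $\Sigma_0$ of places which contains the archimedean places and those above the primes $\leq2[k:\QQ]$. We take it so large that the smooth projective varieties $V$ and $C_j$, the above torsors and morphisms, the automorphisms $f$ and $F$ and the isomorphism (\ref{coord}) all extend, with the same properties, over $O_{\Sigma_0}$. We also require that each $C_j$ has an $O_{\Sigma_0}$-point disjoint from the other $C_i$. The models are denoted by the same letters.

Choose continuous metrics $\|\cdot\|_v$ on each $\cO(C_j)$, given by the model for $v\notin\Sigma_0$. For $q\in\cT(k_v)$ with coordinates $(u,e)$, define a linear form $L_v(q)$ on $\Pic(V)\otimes\RR$ by
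\begin{equation}\label{L}
L_v(q)(H_i)=\log\|u\|_{i,v},\qquad L_v(q)(C_j)=\log|e_j|_v-\log\|\sigma_j\|_v .
\end{equation}
The second expression extends continuously across $e_j=0$. We have $L_v(tq)=L_v(q)+\log|t|_v$. Hence the restriction of $L_v(q)$ to $\Lambda\otimes\RR$ depends only on $p=\pi(q)$, and we denote it by $L_v(p)$.

\begin{prop}\label{height}
There are continuous functions $g_v^\pm:P(k_v)\to\RR$ such that the following properties hold.

(1) We have $g_v^\pm(tp)=g_v^\pm(p)+\log|t|_v(\theta_\pm)$ and $g_v^\pm(F(p))=\lambda^{\pm1}g_v^\pm(p)$.

(2) The difference $g_v^\pm(p)-L_v(p)(\theta_\pm)$ is bounded, and is zero for $v\notin\Sigma_0$. In particular, $g_v^\pm$ vanishes on $P(O_v)$ for $v\notin\Sigma_0$.

(3) We have $\sum_vd_v\,g_v^+(p)\geq0$ for every $p\in P(k)$.
\end{prop}

\begin{proof}
The function $L_v(F^{\pm1}(p))(\theta_\pm)-\lambda L_v(p)(\theta_\pm)$ is continuous and $T(k_v)$-invariant. It is bounded because $V(k_v)$ is compact. For $v\notin\Sigma_0$, it vanishes on $P(O_v)$, hence on $P(k_v)=T(k_v)P(O_v)$. Therefore the limit
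$$ g_v^\pm(p)=\lim_{n\to\infty}\lambda^{-n}L_v(F^{\pm n}(p))(\theta_\pm) $$
exists uniformly in $p$, and it satisfies (1) and (2).

For $z\in V(k)$, choose a lift $q\in\cT(k)$ and put $h_D(z)=\sum_vd_vL_v(q)(D)$. This is a Weil height for $D\in\Pic(V)\otimes\RR$, and it is linear in $D$. Applying the functoriality of heights to a basis, we get $h_D(f(z))=h_{f^*D}(z)+O(\|D\|)$. By Lemma \ref{lattice} (1), it follows that
$$ h_A(f^n(z))=h_{(f^*)^nA}(z)+O(\lambda^n), $$
uniformly in $z$ and $n$. The left-hand side is bounded below, since $A$ is ample. Dividing by $\lambda^n$ and letting $n\to\infty$, we find that $h_{\theta_+}$ is bounded below on $V(k)$. By (2), the sum in (3) is then bounded below on $P(k)$. This sum is multiplied by $\lambda$ when $p$ is replaced by $F(p)$, so it is never negative.
\end{proof}

By Proposition \ref{height} (1), the expression $g_v^+(p_1)+(\lambda-1)g_v^+(p_2)$ is invariant under the kernel of (\ref{push}). It therefore defines a continuous function $g_v$ on $X(k_v)$, which satisfies
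\begin{equation}\label{equiv}
g_v(t\xi)=g_v(\xi)+\log|t|_v(\theta_+)
\end{equation}
and vanishes on $X(O_v)$ for $v\notin\Sigma_0$.

\begin{definition}
For $\xi=(\xi_v)_v\in X(\A_k)$, we put $G(\xi)=\sum_vd_v\,g_v(\xi_v)$.
\end{definition}

The function $G$ is continuous. It is surjective by (\ref{equiv}) at an archimedean place. Since $\mu$ is surjective on $k$-points, Proposition \ref{height} (3) gives
\begin{equation}\label{obstruction}
G(\xi)\geq0\qquad\text{for all }\xi\in X(k).
\end{equation}

\section{Strong approximation with height obstruction}

In this section, we show that (\ref{obstruction}) is the only constraint on $X(k)$, and we prove Theorem \ref{main} and Corollary \ref{runge}. Throughout, $\Sigma$ is a finite set of places containing $\Sigma_0$. We begin with a form of Legendre's sieve. For $m\in k$, write $|m|_\Sigma=\prod_{v\in\Sigma}|m|_v^{d_v}$.

\begin{lem}\label{sieve}
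For every $\epsilon>0$, there is a constant $C=C(\Sigma,\epsilon)$ with the following property. Let $0\neq m\in O_\Sigma$, and let $c_v\in k_v$ and $R_v>0$ for $v\in\Sigma$. If $\prod_{v\in\Sigma}R_v^{d_v}\geq C|m|_\Sigma^\epsilon$, there is $a\in O_\Sigma$, coprime to $m$, with $|a-c_v|_v\leq R_v$ for all $v\in\Sigma$.
\end{lem}

\begin{proof}
Put $d=[k:\QQ]$. Let $\omega$ be the number of rational primes lying below the prime factors of $mO_\Sigma$, and put $J=(2d+2)^\omega+1$. Since $\omega!\leq|m|_\Sigma$, we have $(J+1)^d=O(|m|_\Sigma^\epsilon)$. Put $R'_v=R_v/(J+1)$ if $v$ is archimedean and $R_v'=R_v$ otherwise. By taking $C$ large, we can make $\prod_v(R_v')^{d_v}$ exceed any given constant.

Since $k_\Sigma/O_\Sigma$ is compact, there is $B\geq1$ such that every element of $k_\Sigma$ lies within $B$ of some element of $O_\Sigma$ at all $v\in\Sigma$. By Dirichlet's unit theorem, there is $\eta\in O_\Sigma^\times$ with $B|\eta|_v\leq R_v'$ for all $v\in\Sigma$. Approximating $(c_v/\eta)_v$, we obtain $a'\in O_\Sigma$ with $|a'-c_v|_v\leq R_v'$. Then all the elements $a'+j\eta$ with $1\leq j\leq J$ satisfy the required inequalities.

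Each of the $\omega$ rational primes $l$ satisfies $l>2d$, by the choice of $\Sigma_0$. Coprimality with the prime factors of $m$ above $l$ excludes at most $d$ classes of $j$ modulo $l$. By inclusion--exclusion, at least $2^{-\omega}J-(d+1)^\omega>0$ values of $j$ remain.
\end{proof}

We regard the torus $\Gm^2\subset\PP^1\times\PP^1$ as an open subset of $V$. For $z=(x,y)\in\Gm^2(k_v)$, put
$$ \eta_v(z)=\min(|x|_v,\ |x|_v^{-1},\ |y|_v,\ |y|_v^{-1}), $$
and put $\eta_v(z)=0$ for all other $z\in V(k_v)$. We call $z\in V(k_v)$ \emph{tempered} if there is $c>0$ such that $\eta_v(f^n(z))\geq c^{n+1}$ for all $n\geq0$.

\begin{lem}\label{tempered}
The tempered points are dense in $V(k_v)$.
\end{lem}

\begin{proof}
Let $\nu$ be a measure on $V(k_v)$ with a positive continuous density in analytic charts. By compactness, there is $C\geq1$ with $\nu(f^{-1}(B))\leq C\nu(B)$ for all Borel sets $B$. The complement of $\Gm^2$ in $V$ is a simple normal crossings divisor, so $x$ and $y$ are locally monomials times units. Hence there is $s>0$ such that $\nu\{\eta_v\leq\epsilon\}=O(\epsilon^s)$. The set of $z$ with $\eta_v(f^n(z))\leq(2C)^{-n/s}$ then has measure $O(2^{-n})$. By the Borel--Cantelli lemma, almost every $z$ lies in only finitely many of these sets. Moreover, almost every orbit stays in $\Gm^2(k_v)$. Thus almost every point is tempered.
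\end{proof}

We need a way to compare two points of $P(k_v)$ which is invariant under $T(k_v)$. Let $Q$ be the quotient of $P\times P$ by the diagonal action of $T$, and write $[p,p']$ for the image of $(p,p')$. This is a $T$-torsor over $V\times V$. The image $\Delta\subset Q$ of the diagonal is isomorphic to $V$, so $\Delta(k_v)$ is compact. Fix a locally closed embedding of $Q$ in a projective space, and let $\delta_v(p,p')$ be the chordal distance from $[p,p']$ to $\Delta(k_v)$. By construction, $\delta_v(tp,tp')=\delta_v(p,p')$.

\begin{lem}\label{distance}
Fix a place $v$ and $e\in\Gm^r(k_v)$. There is $C\geq1$ such that the following properties hold.

(1) If $\delta_v(p,p_n)\to0$, then $p_n\to p$ in $P(k_v)$.

(2) We have $\delta_v(F^{-1}(p),F^{-1}(p'))\leq C\delta_v(p,p')$ for all $p,p'\in P(k_v)$.

(3) Let $u\in\Gm^4(k_v)$ lie over $z\in\Gm^2(k_v)$, and let $0<\rho\leq\eta_v(z)/2$. If $u'\in k_v^4$ satisfies $\|u'-u\|_{i,v}\leq\rho\|u\|_{i,v}$ for $i=0,1$, then $u'\in\Gm^4(k_v)$ and
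$$ \delta_v(\pi(u,e),\pi(u',e))\leq C\rho\,\eta_v(z)^{-C}. $$
\end{lem}

\begin{proof}
(1) Let $z\in V(k_v)$ be the image of $p$. The map $p'\mapsto[p,p']$ identifies $P$ with the closed subvariety of $Q$ over $\{z\}\times V$. This subvariety meets $\Delta$ only in $[p,p]$. The assertion follows from the compactness of $\Delta(k_v)$.

(2) The map $F^{-1}\times F^{-1}$ induces an automorphism of $Q$ which preserves $\Delta$. It is Lipschitz on a compact neighbourhood of $\Delta(k_v)$. This proves the inequality when $\delta_v(p,p')$ is small. The other case follows because $\delta_v$ is bounded.

(3) Scaling $u$ and $u'$ by the same element of $\Gm^2(k_v)$, we may assume that $\|u\|_{0,v}=\|u\|_{1,v}=1$. All coordinates of $u$ and $u'$ then have absolute value between $\eta_v(z)/2$ and $2$. The morphism $(u,u')\mapsto[\pi(u,e),\pi(u',e)]$ from $\Gm^8$ to projective space is given by polynomials $\Phi_j$ with no common zero on $\Gm^8$. By the Nullstellensatz, they generate an ideal containing a monomial. Hence, for a suitable constant $C_1$, we have $\max_j|\Phi_j|_v\geq C_1^{-1}\eta_v(z)^{C_1}$ both at $(u,u)$ and at $(u,u')$. On the other hand, $|\Phi_j(u,u')-\Phi_j(u,u)|_v=O(\rho)$. Since $(u,u)$ maps to $\Delta$, the assertion follows.
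\end{proof}

For $p\in P(k_\Sigma)$, put $G^\pm(p)=\sum_{v\in\Sigma}d_v\,g_v^\pm(p_v)$. By Lemma \ref{lattice} (3), the set $\mathcal C=M\cdot\RR_{>0}^2$ is a non-empty open cone contained in $\RR^2_{>0}$. The following proposition is the main step.

\begin{prop}\label{key}
Let $p\in P(k_\Sigma)$ lie over a tempered point $z_v\in V(k_v)$ for each $v\in\Sigma$. Let $t_n\in T(k_\Sigma)$ be a sequence such that
$$ \bigl(G^+(t_np),\ \lambda^{-2n}G^-(t_np)\bigr) $$
converges to a point of $\mathcal C$. Then there are points $p_n\in P(O_\Sigma)$, for all large $n$, such that $t_n^{-1}p_n\to p$ in $P(k_\Sigma)$.
\end{prop}

\begin{proof}
Put $q_n=F^n(t_np)$. At each $v\in\Sigma$, this point lies over $f^n(z_v)\in\Gm^2(k_v)$. By Proposition \ref{height} (1), the vector $\lambda^{-n}(G^+(q_n),G^-(q_n))$ converges to a point of $\mathcal C$. In what follows, the implied constants do not depend on $n$.

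\smallskip
\emph{Step 1: the exceptional coordinates.} Since $\iota$ is an isogeny, there is $N\geq1$ such that $\iota(\Gm^2(k_\Sigma))$ contains the $N$-th powers in $T(k_\Sigma)$. The $N$-th powers form an open subgroup of finite index in $k_\Sigma^\times$, and each coset contains boxes as in Lemma \ref{sieve} with $\prod R_v^{d_v}$ arbitrarily large. Applying that lemma successively, we find a finite set $\mathcal E$ of $r$-tuples of pairwise coprime non-zero elements of $O_\Sigma$ which meets every coset of the $N$-th powers in $\Gm^r(k_\Sigma)$.

Lift $q_n$ to $\cT(k_\Sigma)$. The $e$-coordinate of the lift differs from an element of $\mathcal E$ by an $N$-th power. On $P$, this $N$-th power acts as an element of $\iota(\Gm^2(k_\Sigma))$, so it can be absorbed in the $u$-coordinate. Therefore
$$ q_n=\pi(u_n,e)\qquad\text{with } u_n\in\Gm^4(k_\Sigma)\text{ and } e\in\mathcal E. $$
Splitting the sequence into finitely many subsequences, we may assume that $e$ does not depend on $n$.

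\smallskip
\emph{Step 2: the size of $u_n$.} The section $\sigma_j$ divides the section $a_0b_0a_1b_1$ of $2H_0+2H_1$. Hence $\|\sigma_j\|_v$ is bounded below by a constant multiple of $\eta_v^2$. Since $z_v$ is tempered, we get $\log\|\sigma_j\|_v=O(n)$ at $f^n(z_v)$. Put $h_{i,n}=\sum_{v\in\Sigma}d_v\log\|u_n\|_{i,v}$. By (\ref{L}) and Proposition \ref{height} (2),
$$ \begin{pmatrix}G^+(q_n)\\ G^-(q_n)\end{pmatrix}=M\begin{pmatrix}h_{0,n}\\ h_{1,n}\end{pmatrix}+O(n). $$
By the definition of $\mathcal C$, both $\lambda^{-n}h_{0,n}$ and $\lambda^{-n}h_{1,n}$ have positive limits.

\smallskip
\emph{Step 3: the places dividing $e$.} Let $\Sigma'$ be the union of $\Sigma$ and the places dividing $e_1\cdots e_r$. A place $v\in\Sigma'\setminus\Sigma$ divides exactly one $e_j$. By the choice of $\Sigma_0$ and Hensel's lemma, there is a point of $V(O_v)$ which meets $C_j$ with multiplicity $v(e_j)$ and is disjoint from the other $C_i$. Lift it to $\cT(O_v)$. After translating the lift by an element of $\Gm^r(O_v)$, we obtain a point $(u_v,e)\in\cT(O_v)$.

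We extend $u_n$ to a point over $k_{\Sigma'}$ by these components $u_v$, which do not depend on $n$. As $\|u_v\|_{i,v}=1$, this does not change $h_{i,n}$.

\smallskip
\emph{Step 4: approximation of $q_n$.} We claim that for large $n$, there is $u_n'\in O_{\Sigma'}^4$ with pairwise coprime coordinates such that
\begin{equation}\label{close}
\|u_n'-u_n\|_{i,v}\leq\exp(-n^2)\,\|u_n\|_{i,v}\qquad(i=0,1,\ \ v\in\Sigma').
\end{equation}
Indeed, (\ref{close}) confines each coordinate to a box with
$$ \prod_{v\in\Sigma'}R_v^{d_v}=\exp(h_{i,n}-O(n^2))\geq\exp(c_1\lambda^n) $$
for some $c_1>0$. An element $a$ of such a box is non-zero because the $z_v$ are tempered, and it satisfies $|a|_{\Sigma'}\leq\exp(c_2\lambda^n)$ for some $c_2>0$. We choose the four coordinates one at a time by Lemma \ref{sieve}, applied to $\Sigma'$ with $\epsilon=c_1/(4c_2)$ and with $m$ the product of the coordinates already chosen. This proves the claim.

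For $v\notin\Sigma'$, the $e_j$ are units and at most one coordinate of $u_n'$ is not a unit. Thus $(u_n',e)\in\cT(O_v)$ by (\ref{coord}). For $v\in\Sigma'\setminus\Sigma$, the same holds for large $n$, because $\cT(O_v)$ is open and $u_n'\to u_v$. Hence $q_n'=\pi(u_n',e)$ lies in $P(O_\Sigma)$.

\smallskip
\emph{Step 5: return to $p$.} Put $p_n=F^{-n}(q_n')\in P(O_\Sigma)$. For $v\in\Sigma$, Lemma \ref{distance} (2), (3) and (\ref{close}) give
$$ \delta_v(p,t_n^{-1}p_n)=\delta_v(F^{-n}(q_n),F^{-n}(q_n'))\leq C^{n+1}\exp(-n^2)\,\eta_v(f^n(z_v))^{-C}. $$
The right-hand side is $\exp(-n^2+O(n))$. We conclude by Lemma \ref{distance} (1).
\end{proof}

\begin{thm}\label{closure}
The closure of $X(k)$ in $X(\A_k)$ is $\{\xi\in X(\A_k):\ G(\xi)\geq0\}$.
\end{thm}

\begin{proof}
One inclusion follows from (\ref{obstruction}) and the continuity of $G$. By (\ref{equiv}) at an archimedean place, the set $\{G>0\}$ is dense in $\{G\geq0\}$. It therefore suffices to find a rational point in any open set
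$$ W=W_\Sigma\times\prod_{v\notin\Sigma}X(O_v),\qquad \emptyset\neq W_\Sigma\subset X(k_\Sigma), $$
on which $G$ is positive. By Lemma \ref{tempered}, there are $p,p'\in P(k_\Sigma)$, lying over tempered points at all $v\in\Sigma$, with $\mu(p,p')\in W_\Sigma$. Then
$$ g=G^+(p)+(\lambda-1)G^+(p')>0. $$

Put $\kappa=1-\lambda^{-1}>0$. Since $\mathcal C$ is a cone, we can choose $(\gamma^+,\gamma^-)\in\mathcal C$ with $(\kappa+\lambda-1)\gamma^+=g$. Using an archimedean place, choose $t_n'\in T(k_\Sigma)$ with
$$ G^+(t_n'p')=\gamma^+,\qquad G^-(t_n'p')=\lambda^{2n}\gamma^-. $$
Put $t_n=t_n'\,\varphi(t_n')^{-1}$, so that $(t_n,t_n')$ lies in the kernel of (\ref{push}). We have
$$ \log|t_n|_v(\theta_\pm)=(1-\lambda^{\pm1})\log|t_n'|_v(\theta_\pm), $$
and therefore
$$ G^+(t_np)=g-(\lambda-1)\gamma^+=\kappa\gamma^+,\qquad G^-(t_np)=\kappa\lambda^{2n}\gamma^-+O(1). $$
Thus Proposition \ref{key} applies both to $(p,t_n)$ and to $(p',t_n')$. It gives $p_n,p_n'\in P(O_\Sigma)$ with $t_n^{-1}p_n\to p$ and $(t_n')^{-1}p_n'\to p'$. The points
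$$ \mu(p_n,p_n')=\mu(t_n^{-1}p_n,\ (t_n')^{-1}p_n') $$
lie in $X(O_\Sigma)$ and converge to $\mu(p,p')$ in $X(k_\Sigma)$. Hence they lie in $W$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Property (1) is Lemma \ref{geom} and property (2) is Theorem \ref{closure}. By (\ref{equiv}), the function $g_v$ is unbounded above on $X(k_v)$. Any adelic point can therefore be moved into $\{G\geq0\}$ by changing only its component at $v$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{runge}]
Choose a cocharacter $\chi$ of $T$ with $c=\langle\chi,\theta_+\rangle>0$. Let $X'$ be the quotient of $X\times(\mathbb A^2\setminus0)$ by the action $s\cdot(\xi,b)=(\chi(s)^{-1}\xi,sb)$ of $\Gm$. It is a $T$-torsor over $V\times V\times\PP^1$, and it has property (1) by Lemma \ref{geom}. The quotient map is a $\Gm$-torsor, hence surjective on adelic points. Both $X$ and $\mathbb A^2\setminus0=\mathrm{SL}_2/\mathbb G_a$ satisfy strong approximation off each place, so $X'$ has property (3).

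By (\ref{equiv}), the expression
$$ G(\xi)+c\sum_vd_v\log\max(|b_{1,v}|_v,|b_{2,v}|_v) $$
defines a continuous function $G'$ on $X'(\A_k)$. At a rational point over $b\in\PP^1(k)$, it is at least $c$ times the logarithmic height of $b$, by (\ref{obstruction}). Since $G'$ is bounded on $\Omega$, Northcott's theorem shows that $X'(k)\cap\Omega$ lies in finitely many fibres of $X'\to\PP^1$.
\end{proof}

The following example translates Theorem \ref{closure} into statements about integer points.

\begin{example}
Let $k=\QQ$. Let $\mathcal X$ be any separated model of $X$ of finite type over $\ZZ$ with $\mathcal X(\ZZ_l)\neq\emptyset$ for all primes $l$. The sets $\mathcal X(\ZZ_l)$ are compact and open, and $g_l$ vanishes on almost all of them. Put $c_0=-\sum_l\max_{\mathcal X(\ZZ_l)}g_l$.

\smallskip
(1) The closure of $\mathcal X(\ZZ)$ in $X(\RR)$ is $\{g_\infty\geq c_0\}$, and this set is not semi-algebraic.

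The first assertion follows at once from Theorem \ref{closure}. By (\ref{equiv}), the set meets a fibre of $X(\RR)\to V(\RR)^2$ in a region $|t_1|^\alpha|t_2|^\beta\geq\text{const}$, where $\alpha$ and $\beta$ are the coordinates of $\theta_+$ in a basis of $\Lambda$. This region is not semi-algebraic, because $\alpha/\beta$ is irrational.

\smallskip
(2) The integral Hasse principle fails for a model of a smooth rational variety $Y$ with $H^0(Y,\cO_Y)=\QQ$ and $\Br(Y)=\Br(\QQ)$.

Choose an open subset $\Gm^6\subset X$ with coordinates $s_1,\dots,s_6$. In its real locus, choose a closed ball $B$ with rational centre $(c_i)$ and rational radius $\epsilon>0$ on which $g_\infty<c_0$. Let $Y$ be a smooth variety, proper over $X$, whose generic fibre is the quadric
$$ z_1^2+z_2^2+z_3^2+z_4^2=\Bigl(\epsilon^2-\sum_{i=1}^6(s_i-c_i)^2\Bigr)z_0^2. $$
Then $Y$ is birational to a sphere with a rational point, and $H^0(Y,\cO_Y)=H^0(X,\cO_X)=\QQ$. The generic fibre is a smooth quadric of dimension $3$, so every class in $\Br(Y)$ comes from $\Br(\QQ(X))$. Over each codimension $1$ point of $X$, the fibre has a geometrically integral component of multiplicity one, since this holds for a quadric model whose reduction has rank at least $4$. Hence every such class comes from $\Br(X)=\Br(\QQ)$.

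Let $\mathcal Y$ be a model of $Y$ which is proper over $\mathcal X$. It has real points. It has $\ZZ_l$-points for all $l$, because quadratic forms in five variables over $\QQ_l$ are isotropic. But $Y(\RR)$ maps into $B$, which contains no point of $\mathcal X(\ZZ)$ by (1). Therefore $\mathcal Y(\ZZ)=\emptyset$. \qed
\end{example}

\end{document}
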